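\documentclass[12pt,centertags,oneside]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[a4paper,width=15cm,top=2.5cm,bottom=2.5cm]{geometry}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{re}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\bR}{\mathbf{R}}
\newcommand{\bC}{\mathbf{C}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\fz}{\mathfrak{z}}
\newcommand{\ii}{\sqrt{-1}}
\newcommand{\eu}{\mathsf{e}}
\newcommand{\dg}{\,d\mathsf{g}_t}
\DeclareMathOperator{\Tr}{Tr}
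\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\vol}{vol}

\begin{document}

\title[A short proof of the Fried conjecture for admissible twists]
{Analytic torsion, the Dirac inequality, and a short proof of the
Fried conjecture for admissible twists}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Analytic torsion, Ruelle dynamical zeta function, Selberg trace
formula, Dirac inequality}

\begin{abstract}
We give a short proof of Shen's theorem relating the analytic torsion to
the Ruelle zeta function at the origin, for a closed odd dimensional
locally symmetric space and a flat vector bundle defined by a
representation of the ambient reductive group. The classification of
unitary representations with cohomology, the $\mathfrak n$-homology of
Harish-Chandra modules, and Dirac cohomology are not used. The main step
is a positivity property of the Casimir operator, which follows from
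Parthasarathy's inequality by a convexity argument.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section*{Introduction}
The aim of this article is to give a short proof of a theorem of Shen
\cite{Sh21}, which expresses the analytic torsion of certain flat vector
bundles on a locally symmetric space in terms of closed geodesics.

The first result of this kind for geodesic flows is due to Fried
\cite{F86}, who treated unitarily flat bundles on hyperbolic manifolds and
then proposed a general conjecture \cite{F87}. For unitarily flat bundles
on odd dimensional locally symmetric spaces, the conjecture was
established by Shen \cite{Sh18}, who completed the work of
Moscovici-Stanton \cite{MS91}. Bundles coming from a representation of
the isometry group were studied by Br\"ocker \cite{Br98}, Wotzke
\cite{W08}, and M\"uller \cite{Mu12} in the hyperbolic case, and by Shen
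\cite{Sh21} in general. We know of no other proof in the generality of
\cite{Sh21}. A recent survey of the subject is \cite{Sp26}.

We first fix the setting. We then state the theorem and compare the two
proofs.

\subsection{The analytic torsion}
Let $G$ be a linear connected real reductive group, with Cartan involution
$\theta$, maximal compact subgroup $K$, and Cartan decomposition
$\fg=\fp\oplus\fk$. Fix a symmetric bilinear form $B$ on $\fg$, invariant
under $G$ and $\theta$, positive definite on $\fp$ and negative definite
on $\fk$. It makes $X=G/K$ a Riemannian symmetric space. Given a discrete,
cocompact, torsion free subgroup $\Gamma\subset G$, put
$Z=\Gamma\backslash X$.

We call a finite dimensional complex representation
$\rho:G\to\mathrm{GL}(E)$ \emph{admissible} if $E$ is equipped with a
Hermitian metric for which $\fp$ acts by self-adjoint operators and $\fk$
by skew-adjoint operators. The flat bundle
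$F=\Gamma\backslash(X\times E)\simeq\Gamma\backslash G\times_KE$ then
inherits a metric. If $\Box_i$ is the Hodge Laplacian on $\Omega^i(Z,F)$,
and if $\det^*$ denotes the zeta regularised product of the nonzero
eigenvalues, the analytic torsion \cite{RS71} is
\begin{align}
T(F)=\prod_{i=1}^{\dim Z}{\det}^*(\Box_i)^{(-1)^ii/2}.
\end{align}

\subsection{The Ruelle dynamical zeta function}
Let $[\gamma]\neq1$ be a conjugacy class of $\Gamma$. The closed geodesics
in the corresponding free homotopy class have a common length
$\ell_{[\gamma]}>0$ and form a closed manifold $B_{[\gamma]}$. The circle
acts locally freely on $B_{[\gamma]}$ by rotation. Let $m_{[\gamma]}$ be
the order of the kernel of this action, and let $\chi_{[\gamma]}$ be the
orbifold Euler characteristic of $B_{[\gamma]}/\mathbb S^1$. For
$\mathrm{Re}\,\sigma\gg1$, set
\begin{align}\label{eqRuelle}
R_\rho(\sigma)=\exp\Big(\sum_{[\gamma]\neq1}
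\frac{\chi_{[\gamma]}}{m_{[\gamma]}}\Tr[\rho(\gamma)]\,
e^{-\sigma\ell_{[\gamma]}}\Big).
\end{align}

\subsection{The main result}
Put $\rho^\theta=\rho\circ\theta$. The statement we prove combines
\cite[Theorems 0.1 and 4.4]{Sh21} with the meromorphic continuation of
$R_\rho$, which is quoted there from \cite{Sh23}.

\begin{thm}\label{Thm1}
Let $\dim Z$ be odd and let $\rho$ be admissible. Then $R_\rho$ extends
meromorphically to $\bC$, and there are $C_\rho\in\bC^*$ and
$r_\rho\in\mathbf Z$ with
\begin{align}\label{eqmain}
R_\rho(\sigma)=C_\rho T(F)^2\sigma^{r_\rho}+\mathcal O(\sigma^{r_\rho+1})
\qquad\text{as }\sigma\to0.
\end{align}
If $H^\bullet(Z,F)=0$, then $|C_\rho|=1$ and $r_\rho=0$, and hence
\begin{align}
|R_\rho(0)|=T(F)^2.
\end{align}
When $\rho\simeq\rho^\theta$, the constants are explicit (see
\eqref{eqCr}), $C_\rho$ is real, and $H^\bullet(Z,F)=0$ implies
$C_\rho=1$.
\end{thm}

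\subsection{The method of proof}
Like \cite{MS91,Sh18,Sh21}, we use the Selberg trace formula to write
$R_\rho$ as a product of determinants of Casimir operators. These act on
the bundles attached to certain virtual representations $\tau_b$ of $K$.
The main difficulty is to show that these determinants have neither a
zero nor a pole at the relevant point when $F$ is acyclic.

\subsubsection{The role of acyclicity}
In \cite[Section 6]{Sh21}, which builds on \cite[Section 8]{Sh18}, this is
done by decomposing $L^2(\Gamma\backslash G)$. The argument uses the
results of Hecht-Schmid \cite{HS83} on characters and
$\mathfrak n$-homology, Dirac cohomology, and the classification theorems
of Vogan-Zuckerman \cite{VZ84}, Vogan \cite{V84}, and Salamanca-Riba
\cite{SR99}. We replace all of it by the following statement. Here
$C^\tau$ is the Casimir operator acting on the sections of
$\Gamma\backslash G\times_K\tau$.

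\begin{thm}\label{Thm2}
Let $\rho$ be admissible, and assume that the Casimir of $\fg$ acts on $E$
by a scalar $c$. Let $\tau$ be an irreducible representation of $K$ whose
highest weight lies in the convex hull of the weights of
$\Lambda^\bullet(\fp^*_\bC)\otimes E$. Then $C^\tau-c\geqslant0$. If
$H^\bullet(Z,F)=0$, then $C^\tau-c$ is invertible.
\end{thm}

It is visible from the definition of the $\tau_b$ that their constituents
satisfy this hypothesis. For trivial $\rho$, the $\tau$ in question are
the unitarily small $K$-types of Salamanca-Riba and Vogan
\cite[Theorem 6.7]{SRV98}, and the inequality $C^\tau\geqslant0$ is a form
of Dong's bound on their spin norm \cite[Proposition 4.3]{D20}. Our
argument is inspired by these results. We need arbitrary coefficients and
the case of equality, and we prove both directly. Applying the Dirac
inequality to a unitary and to a finite dimensional module at the same
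time is a classical device \cite[Section II.6]{BW00}.

\subsubsection{The determinant formula}
The $\tau_b$ coincide with the virtual representations
$\widehat\eta_\beta$ which \cite{Sh21} constructs by Dirac cohomology.
Only their characters matter, and we define them as the coefficients of
one explicit function on a Cartan subgroup. They lift to $K$ by Weyl group
invariance, an idea taken from \cite{Sh23,Sh21}. As in \cite{Sh18}, the
orbital integrals are obtained from Bismut's formula. Here the computation
reduces to the mean value property of a harmonic polynomial. It needs no
structure theory of groups of fundamental rank one, and no separate
treatment of groups with noncompact centre.

\subsubsection{The results we quote}
Apart from textbook Lie theory and elliptic theory, we use Kuga's lemma
\eqref{eqKuga}, Parthasarathy's formula \eqref{eqDirac}, the Gauss-Bonnet
formula for orbifolds, and the trace formula with Bismut's general
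expression for orbital integrals (Theorem \ref{thmBismut}). The proof in
\cite{Sh21} also rests on all of these. The one additional input is a
classical fact on tensor products of finite dimensional representations
(Theorem \ref{thmPRV}). No result on Ruelle or Selberg zeta functions is
assumed.

\subsection{The organisation of the article}
Section \ref{S1} expresses the torsion through the Casimir operator.
Theorem \ref{Thm2} is proved in Section \ref{S2}. The $\tau_b$ are
constructed in Section \ref{S3}, and their orbital integrals are evaluated
in Section \ref{S4}. Section \ref{S5} concludes the proof of Theorem
\ref{Thm1}.

\subsection{Notation}
A virtual representation of a compact group and its character are denoted
by the same letter. On a Euclidean space of dimension $n$, we write
$d\mathsf g_t=(4\pi t)^{-n/2}e^{-|y|^2/4t}dy$. Except in Section \ref{S2},
$\dim Z$ is assumed to be odd.

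\section{The Casimir operator and the analytic torsion}\label{S1}
This section collects standard material. Section \ref{s11} concerns the
group $G$, Section \ref{s12} regularised determinants, and Section
\ref{s13} the Hodge Laplacian of $F$.

\subsection{The fundamental Cartan subalgebra}\label{s11}
Let $T$ be a maximal torus of the connected group $K$, with Lie algebra
$\ft$ and Weyl group $W=N_K(T)/T$. Restriction identifies the
representation ring $R(K)$ with $R(T)^W$.

Let $\fb\subset\fp$ be the subspace fixed by $T$. The centraliser
$\fh=\fb\oplus\ft$ of $\ft$ in $\fg$ is a Cartan subalgebra
\cite[Proposition 6.60]{K02}. Put $H=\exp(\fb)T$ and
$\delta(G)=\dim\fb$. As $\fp/\fb$ is a sum of planes rotated by $T$, the
integer $\delta(G)$ is odd. The form $B$ is a scalar product on
$\fb\oplus\ii\ft$, and the roots of $(\fg,\fh)$ are real on this space.
Let $\kappa$ be the squared norm of the half sum of the positive roots.

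Given orthonormal bases $(e_i)$ of $(\fp,B)$ and $(Y_j)$ of $(\fk,-B)$,
the Casimir element is
\begin{align}
C=-\sum e_i^2+\sum Y_j^2.
\end{align}
It acts by $\kappa-|\Lambda|^2$ on an irreducible finite dimensional
representation with real weights, where $\Lambda$ is the highest weight
plus the half sum of the positive roots.

\subsection{Regularised determinants}\label{s12}
Let $L$ be a generalised Laplacian on $Z$, not necessarily self-adjoint.
For real $z\gg1$, set
\begin{align}\label{eqdet}
\log\det(L+z)=-\frac{\partial}{\partial s}\Big|_{s=0}
\frac1{\Gamma(s)}\int_0^\infty\Tr\big[e^{-t(L+z)}\big]t^{s-1}dt,
\end{align}
the integral being continued meromorphically in $s$. Then $\det(L+z)$
extends to an entire function of $z$ (\cite{Vo87},
\cite[Theorem 1.5]{Sh23}). If $L$ is self-adjoint and nonnegative, its
leading term at $z=0$ is $\det^*(L)z^{\dim\ker L}$.

For a representation $\tau$ of $K$, the element $C$ defines a self-adjoint
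generalised Laplacian $C^\tau$ on
$(C^\infty(\Gamma\backslash G)\otimes\tau)^K$. Tensoring with the flat
bundle of a finite dimensional representation $\varphi$ of $\Gamma$, we
get a generalised Laplacian $C^{\tau,\varphi}$, whose lift to $X$ is
$C\otimes1$. Traces and dimensions of kernels extend additively to
$\tau\in R(K)$, and determinants extend multiplicatively.

\subsection{The Hodge Laplacian}\label{s13}
Let $\rho$ be admissible. Kuga's lemma (\cite{MM63},
\cite[Theorem II.2.5]{BW00}) states that
\begin{align}\label{eqKuga}
\Box_i=C^{\Lambda^i(\fp_\bC^*)\otimes E}-\rho(C).
\end{align}
The representations $\rho$ and $\rho^\theta$ agree on $K$ and on $C$. So
their flat bundles have the same Betti numbers and the same torsion.

\begin{defin}
An admissible $\rho$ is \emph{pure} if $\rho(C)$ is a scalar, always
denoted by $c$.
\end{defin}

The eigenspaces of the self-adjoint operator $\rho(C)$ split any
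admissible $\rho$ into an orthogonal sum of pure representations. If
$\rho\simeq\rho^\theta$, each summand has the same property, because
$\theta C=C$. Both $R_\rho$ and $T(F)$ are multiplicative in such sums.

For pure $\rho$, put
\begin{align}
\tau_\rho=\sum_i(-1)^{i-1}i\,\Lambda^i(\fp^*_\bC)\otimes E\in R(K).
\end{align}
By \eqref{eqKuga}, there is an integer $n$ such that
\begin{align}\label{eqlead}
\det(C^{\tau_\rho}-c+z)^{-1}=T(F)^2z^n(1+\mathcal O(z))
\qquad\text{as }z\to0.
\end{align}
Let $k\in T$. Differentiating
$\det(1-x\Ad k)|_\fp=(1-x)^{\delta(G)}\det(1-x\Ad k)|_{\fp/\fb}$ at $x=1$
gives
\begin{align}\label{eqtaurho}
\tau_\rho(k)=\begin{cases}
\det(1-\Ad k)|_{\fp/\fb}\,\Tr[\rho(k)]&\text{if }\delta(G)=1,\\
0&\text{if }\delta(G)\geqslant3.
\end{cases}
\end{align}

\section{A positivity theorem for the Casimir operator}\label{S2}
Here we prove Theorem \ref{Thm2}. The convexity argument is given in
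Section \ref{s21}, and it is combined with the Dirac inequality in Section
\ref{s22}. Throughout, $\rho$ is pure and $\dim Z$ is arbitrary.

\subsection{Convex hulls of weights}\label{s21}
Weights of $\fk$ are regarded as elements of $(\ii\ft)^*$. Fix positive
roots for $(\fk,\ft)$, with half sum $\varrho$, and let $V_\lambda$ be the
irreducible $\fk$-module of highest weight $\lambda$. Every weight $\xi$
of $V_\lambda$ lies in the convex hull of $W\lambda$, and
\begin{align}\label{eqweight}
|\xi+\varrho|\leqslant|\lambda+\varrho|,
\qquad\text{with equality only if }\xi=\lambda.
\end{align}
We also need a result of Parthasarathy, Ranga Rao, and Varadarajan
\cite[Corollary 1 to Theorem 2.1]{PRV67}. It is stated there for
semisimple algebras, but the centre of $\fk$ acts by scalars and plays no
role.

\begin{thm}\label{thmPRV}
The module $V_\mu\otimes V_\nu^*$ contains $V_\lambda$, where $\lambda$ is
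the dominant element of $W(\mu-\nu)$.
\end{thm}

Let $\pm\beta_1,\ldots,\pm\beta_N$ be the nonzero weights of $\fp_\bC$,
listed with multiplicity. Let $S$ be the spinor module of $\fp$. Its
weights under $\fk$ are the sums $\frac12\sum\pm\beta_i$. Comparing
characters, we see that $S\simeq S^*$, and that
$\Lambda^\bullet(\fp^*_\bC)$ consists of one or two copies of $S\otimes S$.

Let $Q$ and $\Pi$ be the convex hulls of the weights of $E$ and of $S$.
Both are $W$-invariant, and
\begin{align}
\Pi=\Big\{\sum x_i\beta_i:|x_i|\leqslant\tfrac12\Big\}.
\end{align}
The convex hulls of the weights of $E\otimes S$ and of
$\Lambda^\bullet(\fp^*_\bC)\otimes E$ are $Q+\Pi$ and $Q+2\Pi$.

\begin{prop}\label{propconvex}
If $\mu\in Q+2\Pi$ is a highest weight, then $V_\mu\otimes S$ contains a
module $V_\lambda$ with $\lambda\in Q+\Pi$.
\end{prop}
\begin{proof}
Write $\mu=q+\sum x_i\beta_i$ with $q\in Q$ and $|x_i|\leqslant1$, and
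with $\sum|x_i|$ as small as possible. Changing the signs of some
$\beta_i$, we may assume $x_i\geqslant0$. The $\beta_i$ with $x_i>0$
satisfy no nontrivial linear relation with nonnegative coefficients, since
subtracting a small multiple of such a relation would decrease $\sum x_i$.
So they are all positive on some $y\in\ii\ft$. After perturbing $y$, no
$\beta_i$ and no root of $\fk$ vanishes on $y$. Changing the signs of some
$\beta_i$ with $x_i=0$, we get $\beta_i(y)>0$ for all $i$.

Put $\nu=\frac12\sum\beta_i$. Among the weights of $S$, it takes the
largest value on $y$. It is therefore an extremal weight of an irreducible
submodule of $S$. Moreover,
\begin{align}\label{eqmunu}
\mu-\nu=q+\sum(x_i-\tfrac12)\beta_i\in Q+\Pi.
\end{align}

Suppose that $\langle\nu,\alpha\rangle<0$ for a positive root $\alpha$ of
$\fk$, and let $s_\alpha$ be the associated reflection. Since
$\langle\mu,\alpha\rangle\geqslant0$, the point $\mu-s_\alpha\nu$ lies on
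the segment from $\mu-\nu$ to $s_\alpha(\mu-\nu)$, and hence in $Q+\Pi$.
Replacing $\nu$ by $s_\alpha\nu$ increases $\langle\nu,\varrho\rangle$.
After finitely many such steps, $\nu$ is dominant and still
$\mu-\nu\in Q+\Pi$. Now $V_\nu^*\subset S^*\simeq S$, and Theorem
\ref{thmPRV} provides $\lambda$.
\end{proof}

\subsection{Proof of Theorem \ref{Thm2}}\label{s22}
Let $\mathrm{cl}(e_i)$ be Clifford multiplication on $S$. It is
skew-adjoint with square $-1$. For a $\fg$-module $V$, consider the Dirac
operator $\mathcal D=\sum e_i\otimes\mathrm{cl}(e_i)$ on $V\otimes S$.
Parthasarathy's formula (\cite{P72}, \cite[Lemma II.6.11]{BW00}) says
that, on any $\fk$-submodule of $V\otimes S$ isomorphic to $V_\lambda$ or
to $V_\lambda^*$,
\begin{align}\label{eqDirac}
\mathcal D^2=C\otimes1+|\lambda+\varrho|^2-\kappa.
\end{align}

Take first $V=E$. By admissibility, $\mathcal D$ is skew-adjoint, so
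$\mathcal D^2\leqslant0$. By \eqref{eqweight} and \eqref{eqDirac}, all
weights of $E\otimes S$ lie in the ball
\begin{align}
\mathcal B=\{\xi:|\xi+\varrho|^2\leqslant\kappa-c\},
\end{align}
and those on its boundary are highest weights of submodules. A ball is
strictly convex. Hence $Q+\Pi\subset\mathcal B$, and every point of
$Q+\Pi$ on the boundary of $\mathcal B$ is the highest weight of a
submodule of $E\otimes S$.

Let $\tau=V_\mu$ with $\mu\in Q+2\Pi$, and choose $\lambda\in Q+\Pi$ as in
Proposition \ref{propconvex}. Let $\epsilon$ be an eigenvalue of
$C^\tau-c$. An eigensection is a $K$-equivariant embedding of $V_\mu^*$
into
\begin{align}
V=\{u\in C^\infty(\Gamma\backslash G):Cu=(c+\epsilon)u\}.
\end{align}
So $V\otimes S$ contains $V_\lambda^*$. On this space $\mathcal D$ is
symmetric for the $L^2$-product, so $\mathcal D^2\geqslant0$. By
\eqref{eqDirac} and because $\lambda\in\mathcal B$,
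\begin{align}
\epsilon\geqslant\kappa-c-|\lambda+\varrho|^2\geqslant0.
\end{align}

Suppose that $\epsilon=0$. Then $\lambda$ is on the boundary of
$\mathcal B$, so $V_\lambda$ occurs in $E\otimes S$ as well as in
$V_\mu\otimes S$. Therefore $V_\mu$ occurs in $E\otimes S\otimes S^*$, and
thus in $\Lambda^\bullet(\fp^*_\bC)\otimes E$. By \eqref{eqKuga}, the
eigensection gives a nonzero harmonic form, and $H^\bullet(Z,F)\neq0$.
\qed

\section{A family of virtual representations of $K$}\label{S3}
In this section, $\delta(G)=1$, and $\rho$ is pure with
$\rho\simeq\rho^\theta$. We factor the Weyl denominator in Section
\ref{s31}, and we use one of the factors to define the $\tau_b$ in Section
\ref{s32}.

\subsection{The Weyl denominator}\label{s31}
Fix a unit vector $a_0\in\fb$. Its centraliser is an orthogonal sum
$\fb\oplus\fm$, where $\fm=\fp_\fm\oplus\fk_\fm$ has $\ft$ as a Cartan
subalgebra. Let $\fp^\perp\oplus\fk^\perp$ be the orthogonal complement of
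$\fb\oplus\fm$ in $\fg$.

No root of $(\fg,\fh)$ vanishes on $\ft$, so a generic element of $\ii\ft$
defines a $\theta$-stable system of positive roots. Those which vanish on
$\fb$ form a positive system $R_\fm$ for $\fm$. The others come in pairs
exchanged by $\theta$, namely
\begin{align}
sa_0+y\mapsto\pm u_js+\omega_j(y),\qquad y\in\ft_\bC,\quad u_j>0,\quad
1\leqslant j\leqslant l.
\end{align}
The case $l=0$ is allowed. Since $\ad a_0:\fp^\perp\to\fk^\perp$ is an
isomorphism of $T$-modules, each of these two spaces has the weights
$\pm\omega_1,\ldots,\pm\omega_l$.

For $h=e^{sa_0}k\in H$, with $k=e^y$ and $y\in\ft$, put
\begin{align}\label{eqD}
D(h)=\big|\det(1-\Ad h)|_{\fp^\perp\oplus\fk^\perp}\big|^{1/2}
=\prod_{j=1}^l\big(e^{u_js}+e^{-u_js}-e^{\omega_j(y)}-e^{-\omega_j(y)}\big).
\end{align}
The second equality holds because $\omega_j(y)$ is imaginary, so that each
factor is nonnegative. Let $\Delta_\fg$ and $\Delta_\fm$ be the products
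of $e^{\alpha/2}-e^{-\alpha/2}$ over the positive roots of $\fg$ and of
$\fm$. Grouping the roots in pairs, we find
\begin{align}\label{eqDelta}
\Delta_\fg(sa_0+y)=(-1)^l\Delta_\fm(y)D(h).
\end{align}

\subsection{The representations $\tau_b$}\label{s32}
The operator $\rho(a_0)$ is self-adjoint and commutes with $T$. Together
with \eqref{eqD}, this justifies the following definition.

\begin{defin}
For $b\in\bR$, define $\eta_b,\tau_b\in R(T)$, zero for all but finitely
many $b$, by
\begin{align}
D(e^{sa_0}k)\Tr[\rho(e^{sa_0}k)]&=\sum_be^{bs}\eta_b(k),\label{eqeta}\\
\tau_b(k)&=\det(1-\Ad k)|_{\fp_\fm}\,\eta_b(k).\label{eqtau}
\end{align}
\end{defin}

\begin{prop}\label{proptau}
These characters have the following properties.
\begin{enumerate}[i)]
\item We have $\eta_b=\eta_{-b}$, $\tau_b\in R(K)$, and
$\sum_b\tau_b=\tau_\rho$.
\item Every irreducible constituent of $\tau_b$ has its highest weight in
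$Q+2\Pi$.
\item The function $\Delta_\fm(y)\eta_b(e^y)$ is a linear combination of
exponentials $e^{\xi(y)}$, where $\xi\in(\ii\ft)^*$ and
$|\xi|^2=\kappa-c-b^2$.
\end{enumerate}
\end{prop}
\begin{proof}
i) As $\rho\simeq\rho^\theta$, the left side of \eqref{eqeta} is even in
$s$, so $\eta_b=\eta_{-b}$. The group $N_K(T)$ acts on $\fb$ by $\pm1$,
and hence preserves $\fp_\fm$ and $\fp^\perp\oplus\fk^\perp$. So the left
side of \eqref{eqeta} is invariant under conjugation by $N_K(T)$. Being
even in $s$, it is $W$-invariant in $k$ for each fixed $s$. Thus
$\eta_b$ and $\tau_b$ lie in $R(T)^W=R(K)$. Finally,
$D(k)=\det(1-\Ad k)|_{\fp^\perp}$. Taking $s=0$ in \eqref{eqeta} and using
\eqref{eqtaurho}, we get $\sum_b\tau_b=\tau_\rho$.

ii) By \eqref{eqD}, \eqref{eqeta}, and \eqref{eqtau}, each weight in the
character $\tau_b$ is a weight of
$\Lambda^\bullet(\fp_{\fm,\bC})\otimes\Lambda^\bullet(\fp^\perp_\bC)
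\otimes E$. So it lies in $Q+2\Pi$. Suppose that some constituent has its
highest weight $\mu$ outside $Q+2\Pi$, and take $|\mu|$ maximal. Any other
constituent having $\mu$ as a weight would have a longer highest weight,
also outside the $W$-invariant convex set $Q+2\Pi$. Hence $\mu$ does not
cancel in the character, a contradiction.

iii) Admissible representations are completely reducible and have real
weights. By Weyl's character formula, $\Delta_\fg\Tr[\rho]$ is a
combination of exponentials $e^\Lambda$ with $|\Lambda|^2=\kappa-c$. Now
use \eqref{eqDelta} and collect the terms with $\Lambda(a_0)=b$.
\end{proof}

\section{The trace formula and the orbital integrals}\label{S4}
The goal of this section is to evaluate the geometric side of the trace
formula for $\tau_b$. Bismut's formula is recalled in Section \ref{s41}.
Section \ref{s42} deals with the coefficients of the series
\eqref{eqRuelle}. The evaluation is carried out in Section \ref{s43}.

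\subsection{Bismut's formula}\label{s41}
We refer to \cite[Chapter 3]{B11} for the following facts. Each element of
$\Gamma$ is conjugate in $G$ to an element
\begin{align}\label{eqss}
\gamma=e^ak,\qquad a\in\fp,\quad k\in K,\quad\Ad(k)a=a,
\end{align}
and $|a|=\ell_{[\gamma]}$. We make this conjugation tacitly. The
centraliser of $\gamma$ is the intersection of those of $a$ and $k$, and
its Lie algebra splits as $\fz(\gamma)=\fp(\gamma)\oplus\fk(\gamma)$. The
displacement function $d(x,\gamma x)$ attains its minimum $|a|$ on the
totally geodesic subspace $X(\gamma)=\exp(\fp(\gamma))K/K$. If
$\Gamma_\gamma$ is the centraliser of $\gamma$ in $\Gamma$, then
$B_{[\gamma]}=\Gamma_\gamma\backslash X(\gamma)$. In particular,
$B_{[1]}=Z$.

Let $\fz(a)$ be the centraliser of $a$ in $\fg$, with orthogonal
complement $\fz^\perp(a)$. Let $\fp_0\oplus\fk_0$ be the orthogonal
complement of $\fz(\gamma)$ in $\fz(a)$. Write
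$\widehat A(M)=\det^{1/2}\big(\frac{M/2}{\sinh(M/2)}\big)$. For
$y\in\ii\fk(\gamma)$, set
\begin{multline}\label{eqJ}
J_\gamma(y)=\frac1{\big|\det(1-\Ad\gamma)|_{\fz^\perp(a)}\big|^{1/2}}\,
\frac{\widehat A(\ad y|_{\fp(\gamma)})}{\widehat A(\ad y|_{\fk(\gamma)})}\\
\times\left[\frac1{\det(1-\Ad k)|_{\fp_0\oplus\fk_0}}\,
\frac{\det(1-\Ad(ke^y))|_{\fk_0}}{\det(1-\Ad(ke^y))|_{\fp_0}}\right]^{1/2}.
\end{multline}
The square roots are analytic in $y$ and positive at $y=0$.

\begin{thm}\label{thmBismut}
For $\tau\in R(K)$, a finite dimensional representation $\varphi$ of
$\Gamma$, and $t>0$,
\begin{align}\label{eqSelberg}
\Tr\big[e^{-tC^{\tau,\varphi}}\big]=\sum_{[\gamma]}\vol(B_{[\gamma]})
\Tr[\varphi(\gamma)]\,I_t(\gamma,\tau).
\end{align}
The orbital integral $I_t(\gamma,\tau)$ depends only on the conjugacy
class of $\gamma$ in $G$. For $\gamma$ as in \eqref{eqss}, it is given by
\begin{align}\label{eqBismut}
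I_t(\gamma,\tau)=\frac{e^{-\kappa t-|a|^2/4t}}{(4\pi t)^{\dim\fp(\gamma)/2}}
\int_{\ii\fk(\gamma)}J_\gamma(y)\,\tau(ke^y)\dg.
\end{align}
\end{thm}

Equation \eqref{eqSelberg} is Selberg's trace formula. For nonunitary
$\varphi$, see \cite{Mu11} and \cite[Section 2]{Sh23}. Equation
\eqref{eqBismut} is \cite[Theorem 6.1.1]{B11} at time $2t$, with $k$ in
place of $k^{-1}$. The operator considered there is $(C-\kappa)/2$, by
\cite[Proposition 7.5.1]{B11}.

\subsection{Closed geodesics and the Euler form}\label{s42}
Let $\gamma$ be as in \eqref{eqss}, with $a\neq0$. Let $\fp'(\gamma)$ be
the orthogonal complement of $a$ in $\fp(\gamma)$. Since $a$ is central in
$\fz(\gamma)$, we have a Riemannian product
$X(\gamma)=\bR\times X'(\gamma)$, where $X'(\gamma)$ is symmetric with
tangent space $\fp'(\gamma)$. The Euler density of $X'(\gamma)$ is a
constant, which we denote by $\eu(\gamma)$. It is $0$ in odd dimension,
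and it is $1$ for a point.

The first identity below is \cite[Proposition 5.1]{Sh18}, and the second
is modelled on computations in \cite[Chapter 7]{B11}.

\begin{prop}\label{propEuler}
For $[\gamma]\neq1$, we have
\begin{align}\label{eqGB}
\eu(\gamma)\vol(B_{[\gamma]})=\ell_{[\gamma]}\,
\frac{\chi_{[\gamma]}}{m_{[\gamma]}}.
\end{align}
For any $\gamma$ as in \eqref{eqss} with $a\ne0$,
\begin{align}\label{eqEuler}
\int_{\ii\fk(\gamma)}\det(\ad y)|_{\fp'(\gamma)}\dg
=(4\pi t)^{\dim\fp'(\gamma)/2}\,\eu(\gamma).
\end{align}
\end{prop}
\begin{proof}
The circle action on $B_{[\gamma]}$ is the flow of the parallel vector
field $a$, and its generic orbit has length
$\ell_{[\gamma]}/m_{[\gamma]}$. So $B_{[\gamma]}/\mathbb S^1$ is locally
modelled on $X'(\gamma)$ and has volume
$m_{[\gamma]}\vol(B_{[\gamma]})/\ell_{[\gamma]}$. The orbifold Euler
characteristic is the integral of the Euler density \cite{Sa57}, which
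gives \eqref{eqGB}.

If $\dim\fp'(\gamma)$ is odd, both sides of \eqref{eqEuler} vanish.
Otherwise, take orthonormal bases $(e_i)$ of $\fp'(\gamma)$ and $(Y_r)$ of
$\fk(\gamma)$. For $Y\in\fk(\gamma)_\bC$, let
$\Omega_Y=\sum_{i<j}B(Y,[e_i,e_j])e^i\wedge e^j$ be the $2$-form of
$\ad Y$. We work in the tensor square of the commutative algebra
$\Lambda^{\rm even}(\fp'(\gamma)^*_\bC)$. The curvature tensor of
$X'(\gamma)$ has components $B([e_i,e_j],[e_{i'},e_{j'}])$, so it equals
$\mathcal R=-\sum_r\Omega_{Y_r}\otimes\Omega_{Y_r}$. The Bianchi identity
reads $\sum_r\Omega_{Y_r}^2=0$, and $\eu(\gamma)$ is the top coefficient
of $\exp(\mathcal R/2\pi)$. The determinant of $\ad y$ is the square of
its Pfaffian, that is, the top coefficient of
$\exp(\Omega_y\otimes1+1\otimes\Omega_y)$. The Gaussian integral of this
exponential is
\begin{align*}
\exp\Big(-t\sum_r(\Omega_{Y_r}\otimes1+1\otimes\Omega_{Y_r})^2\Big)
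=\exp(2t\mathcal R).
\end{align*}
Comparing top coefficients gives \eqref{eqEuler}.
\end{proof}

To control convergence, note that $d(x,\gamma x)\leqslant\ell_{[\gamma]}+2$
on the tube of radius $1$ around $X(\gamma)$. By nonpositive curvature,
the quotient of this tube by $\Gamma_\gamma$ has volume at least a fixed
multiple of $\vol(B_{[\gamma]})$. Unfolding, and using the at most
exponential growth of balls in $X$, we find constants $A,A'$ such that for
all $r\geqslant0$,
\begin{align}\label{eqcount}
\sum_{\ell_{[\gamma]}\leqslant r}\vol(B_{[\gamma]})\leqslant
A\int_Z\#\{\gamma\in\Gamma:d(x,\gamma x)\leqslant r+2\}\,dx
\leqslant A'e^{A'r}.
\end{align}
The $\eu(\gamma)$ are bounded, since $X$ has bounded curvature. The
nonzero $\ell_{[\gamma]}$ are bounded away from $0$. For admissible
$\rho$, \eqref{eqss} shows that $\Tr[\rho(\gamma)]$ grows at most
exponentially in $\ell_{[\gamma]}$. By \eqref{eqGB} and \eqref{eqcount},
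the series in \eqref{eqRuelle} converges absolutely for
$\mathrm{Re}\,\sigma\gg1$.

\subsection{The evaluation of the orbital integrals}\label{s43}
Whenever $\tau_b$ appears, the assumptions of Section \ref{S3} are in
force. We first discard the classes which do not contribute, as in
\cite{MS91}.

\begin{prop}\label{propvan}
Let $\gamma$ be as in \eqref{eqss}, with $a\neq0$. If
$\delta(G)\geqslant3$, then $\eu(\gamma)=0$. If $\delta(G)=1$ and $\gamma$
is not conjugate into $H$, then $\eu(\gamma)=0$ and
$I_t(\gamma,\tau_b)=0$.
\end{prop}
\begin{proof}
Let $\fs$ be a Cartan subalgebra of $\fk(\gamma)$. Since $k$ centralises
$\fs$, we may conjugate by $K$ so that $k\in T$ and $\fs\subset\ft$
\cite[Theorem 4.50]{K02}. The centraliser $\fl\subset\fg$ of $k$ and $\fs$
is $\theta$-stable, and it contains $a$ and $\fb$. The maximal abelian
subspaces of $\fl\cap\fp$ are conjugate under $\exp(\fl\cap\fk)$, which
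commutes with $k$. If they were lines, we would have $\delta(G)=1$, and
$\gamma$ would be conjugate into $H$. So they have dimension at least $2$.

Choose one which contains $a$. It meets $\fp'(\gamma)$ nontrivially, so
$\det(\ad y)|_{\fp'(\gamma)}$ vanishes on $\ii\fs$. By conjugation
invariance it vanishes on $\ii\fk(\gamma)$, and \eqref{eqEuler} gives
$\eu(\gamma)=0$.

If $\delta(G)=1$, choose one which contains $\fb$. It meets $\fp_\fm$
nontrivially. By \eqref{eqtau}, $\tau_b(ke^y)$ vanishes on $\ii\fs$, and
hence on $\ii\fk(\gamma)$. By \eqref{eqBismut}, $I_t(\gamma,\tau_b)=0$.
\end{proof}

\begin{prop}\label{proporb}
Let $\gamma=e^ak$ with $a\in\fb$ and $k\in T$. If $a\neq0$, then
\begin{align}\label{eqorb}
e^{t(c+b^2)}I_t(\gamma,\tau_b)=\frac{e^{-|a|^2/4t}}{\sqrt{4\pi t}}\,
\eu(\gamma)\,\frac{\eta_b(k)}{D(\gamma)}.
\end{align}
If $a=0$, the left side is a finite linear combination of the powers
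$t^{-j-1/2}$, with integers $j\geqslant0$.
\end{prop}
\begin{proof}
We begin by computing the integrand of \eqref{eqBismut} for $y\in\ii\ft$.
Write $k=e^{y_0}$ with $y_0\in\ft$, and put
\begin{align}
R_k=\{\alpha\in R_\fm:e^{\alpha(y_0)}=1\},\qquad
\varpi(y)=\prod_{\alpha\in R_k}\alpha(y).
\end{align}
For $\alpha\in R_\fm$, set
\begin{align}
j_\alpha(y)=\frac{\sinh(\alpha(y)/2)}{\alpha(y)/2}\ \text{ if }\alpha\in R_k,
\qquad
j_\alpha(y)=\frac{\sinh(\alpha(y_0+y)/2)}{\sinh(\alpha(y_0)/2)}\
\text{ otherwise}.
\end{align}
Let $f(y)=\eta_b(ke^y)\prod_{\alpha\in R_\fm}j_\alpha(y)$. This function
grows at most exponentially, and $f(0)=\eta_b(k)$. The product $\varpi f$
is a constant multiple of $\Delta_\fm(y_0+y)\eta_b(e^{y_0+y})$. By
Proposition \ref{proptau} iii), it is a finite sum
\begin{align}\label{eqpif}
\varpi(y)f(y)=\sum_{|\xi|^2=\kappa-c-b^2}n_\xi\,e^{\xi(y)},
\qquad n_\xi\in\bC.
\end{align}

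Each $\alpha\in R_\fm$ determines a $T$-invariant plane, which lies in
$\fk_\fm$ or in $\fp_\fm$. We call $\alpha$ compact or noncompact
accordingly. On this plane,
\begin{align}
\det(1-\Ad(ke^y))=d_\alpha\,j_\alpha(y)^2,
\end{align}
where $d_\alpha=-\alpha(y)^2$ if $\alpha\in R_k$, and
$d_\alpha=|1-e^{\alpha(y_0)}|^2$ otherwise. In \eqref{eqJ}, a compact root
contributes the factor $j_\alpha$. A noncompact root contributes
$j_\alpha^{-1}$ if it is in $R_k$, and $(d_\alpha j_\alpha)^{-1}$ if it is
not. Multiplying by \eqref{eqtau}, we obtain
\begin{align}\label{eqintegrand}
J_\gamma(y)\,\tau_b(ke^y)=A_\gamma\,f(y)
\prod_{\alpha\in R_k\ \mathrm{noncompact}}\big(-\alpha(y)^2\big),
\end{align}
where $A_\gamma$ is the contribution of $\fp^\perp\oplus\fk^\perp$ to
\eqref{eqJ}. If $a\neq0$, this space is $\fz^\perp(a)$, so
$A_\gamma=D(\gamma)^{-1}$. If $a=0$, then $A_\gamma$ is still independent
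of $y$, because $\fp^\perp\simeq\fk^\perp$ as $T$-modules.

Weyl's integration formula turns the Lebesgue integral of an invariant
function on $\ii\fk(\gamma)$ into an integral over $\ii\ft$. Up to a
constant, the density is the product of the squares of the positive roots
of $\fk(\gamma)$. We will combine it with the identity
\begin{align}\label{eqGauss}
\int_{\ii\ft}p(y)e^{\xi(y)}\dg=e^{t|\xi|^2}\int_{\ii\ft}p(y+2t\xi)\dg,
\end{align}
where $p$ is any polynomial and $\ii\ft$ is identified with its dual.

Assume $a\neq0$. The positive roots of $\fk(\gamma)$ are the compact roots
in $R_k$, and the product in \eqref{eqintegrand} is
$\det(\ad y)|_{\fp'(\gamma)}$. Applying Weyl's formula both to
\eqref{eqintegrand} and to \eqref{eqEuler}, we get
\begin{align}\label{eqratio}
I_t(\gamma,\tau_b)=\frac{e^{-\kappa t-|a|^2/4t}}{\sqrt{4\pi t}}\,
\frac{\eu(\gamma)}{D(\gamma)}\,M(t),\qquad
M(t)=\frac{\int_{\ii\ft}\varpi^2f\dg}{\int_{\ii\ft}\varpi^2\dg}.
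\end{align}
The polynomial $\varpi$ is harmonic. Indeed, its Laplacian is skew under
the Weyl group of the root system $\pm R_k$, hence divisible by $\varpi$,
and it has smaller degree. By the mean value property, the right side of
\eqref{eqGauss} for $p=\varpi$ is
$e^{t|\xi|^2}(2t)^{\deg\varpi}\varpi(\xi)$. The denominator of $M(t)$ is a
positive multiple of $t^{\deg\varpi}$. By \eqref{eqpif}, $M(t)$ is thus a
constant times $e^{t(\kappa-c-b^2)}$. Letting $t\to0$ shows that the
constant is $f(0)=\eta_b(k)$. This proves \eqref{eqorb}.

Assume $a=0$. Then $\fk(\gamma)$ has in addition the positive roots
$\omega_j$ with $e^{\omega_j(y_0)}=1$. Let $p$ be the product of $\varpi$
and the squares of these $\omega_j$. Its degree $n$ is the number of
positive roots of $\fz(\gamma)$, so $\dim\fz(\gamma)-\dim\ft=2n+1$. By
Weyl's formula, $I_t(\gamma,\tau_b)$ is a constant multiple of
\begin{align}
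e^{-\kappa t}\,t^{-n-1/2}\int_{\ii\ft}p\,\varpi f\dg.
\end{align}
By \eqref{eqpif} and \eqref{eqGauss}, the integral is
$e^{t(\kappa-c-b^2)}$ times a polynomial in $t$ of degree at most $n$.
\end{proof}

\section{The Fried conjecture for admissible twists}\label{S5}
We now put the pieces together. Section \ref{s51} expresses the Ruelle
zeta function by determinants. Theorem \ref{Thm1} is deduced in Section
\ref{s52}, and Section \ref{s53} comments on orbifolds.

\subsection{The determinant formula}\label{s51}
The auxiliary twist $\varphi$ below serves only for the meromorphic
continuation, as in \cite{Sh23}.

\begin{thm}\label{thmdet}
Assume that $\delta(G)=1$, and that $\rho$ is pure with
$\rho\simeq\rho^\theta$. For each admissible representation $\varphi$ of
$G$, there is an odd polynomial $P$ such that, for
$\mathrm{Re}\,\sigma\gg1$,
\begin{align}\label{eqRdet}
R_{\rho\otimes\varphi}(\sigma)=e^{P(\sigma)}\prod_b
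\det\big(C^{\tau_b,\varphi}-c+\sigma(\sigma-2b)\big)^{-1}.
\end{align}
In particular, $R_{\rho\otimes\varphi}$ extends meromorphically to $\bC$.
\end{thm}
\begin{proof}
Put $L_b=C^{\tau_b,\varphi}-c-b^2$. Let $\sum'$ denote the sum over the
classes $[\gamma]\neq1$ which are conjugate into $H$. For each of them,
fix a representative $\gamma=e^ak\in H$. By \eqref{eqSelberg},
\eqref{eqGB}, and Propositions \ref{propvan} and \ref{proporb},
\begin{align}\label{eqheat}
\Tr\big[e^{-tL_b}\big]=\sum_{j\geqslant0}q_{b,j}\,t^{-j-1/2}
+{\sum}'\frac{\chi_{[\gamma]}}{m_{[\gamma]}}\Tr[\varphi(\gamma)]
\frac{\eta_b(k)}{D(\gamma)}\,
\frac{\ell_{[\gamma]}e^{-\ell_{[\gamma]}^2/4t}}{\sqrt{4\pi t}}.
\end{align}
The first sum is finite, and $q_{b,j}=q_{-b,j}$ since $L_b=L_{-b}$.

Insert \eqref{eqheat} into \eqref{eqdet} with $z=\sigma^2$ and
$\sigma\gg1$ real. The first sum contributes the odd polynomial
\begin{align}
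P_b(\sigma)=-\sum_jq_{b,j}\,\Gamma(-j-\tfrac12)\,\sigma^{2j+1}.
\end{align}
In the second sum, $D(\gamma)$ is bounded away from $0$ by \eqref{eqD}. By
\eqref{eqcount} and the bounds which follow it, this sum may be integrated
term by term, and the integral is entire in $s$. Since
\begin{align*}
\int_0^\infty\frac{\ell}{\sqrt{4\pi t}}\,e^{-\ell^2/4t-\sigma^2t}\,
\frac{dt}t=e^{-\sigma\ell},
\end{align*}
we obtain
\begin{align}\label{eqlogdet}
\log\det(L_b+\sigma^2)=P_b(\sigma)
-{\sum}'\frac{\chi_{[\gamma]}}{m_{[\gamma]}}\Tr[\varphi(\gamma)]
\frac{\eta_b(k)}{D(\gamma)}\,e^{-\sigma\ell_{[\gamma]}}.
\end{align}

Replace $\sigma$ by $\sigma-b$ and sum over $b$. We have
$a=\pm\ell_{[\gamma]}a_0$ and $\eta_b=\eta_{-b}$, so \eqref{eqeta} gives
$\sum_be^{b\ell_{[\gamma]}}\eta_b(k)=D(\gamma)\Tr[\rho(\gamma)]$. The
classes omitted from $\sum'$ have $\chi_{[\gamma]}=0$, by \eqref{eqGB} and
Proposition \ref{propvan}. This yields \eqref{eqRdet} for large real
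$\sigma$, and so for $\mathrm{Re}\,\sigma\gg1$, with
$P(\sigma)=\sum_bP_b(\sigma-b)$. This polynomial is odd, because each
$P_b$ is odd and $P_b=P_{-b}$.
\end{proof}

\subsection{Proof of Theorem \ref{Thm1}}\label{s52}
If $\delta(G)\geqslant3$, then $R_\rho=1$ by \eqref{eqGB} and Proposition
\ref{propvan}. Also $T(F)=1$, by \eqref{eqlead} and \eqref{eqtaurho}
applied to the pure summands of $\rho$. The theorem then holds with
$C_\rho=1$ and $r_\rho=0$.

Let $\delta(G)=1$. Theorem \ref{thmdet}, applied with the trivial
representation in the role of $\rho$, shows that $R_\varphi$ is
meromorphic on $\bC$ for every admissible $\varphi$. It is not identically
zero, so \eqref{eqmain} holds for unique constants $C_\rho\in\bC^*$ and
$r_\rho\in\mathbf Z$.

Suppose first that $\rho\simeq\rho^\theta$. By Section \ref{s13}, we may
assume that $\rho$ is pure. Let $r_b=r_{-b}$ be the virtual dimension of
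$\ker(C^{\tau_b}-c)$, and write
\begin{align}
\det(C^{\tau_b}-c+z)=v_b\,z^{r_b}(1+\mathcal O(z)),\qquad v_b\neq0.
\end{align}
Since $\sum_b\tau_b=\tau_\rho$, equation \eqref{eqlead} gives
$\prod_bv_b^{-1}=T(F)^2$. Take $z=\sigma(\sigma-2b)$, and use
\eqref{eqRdet} with $\varphi$ trivial. As $P(0)=0$, we find
\begin{align}\label{eqCr}
C_\rho=\prod_{b>0}(-4b^2)^{-r_b},\qquad r_\rho=-2\sum_{b\geqslant0}r_b.
\end{align}
If $H^\bullet(Z,F)=0$, then Theorem \ref{Thm2} and Proposition
\ref{proptau} ii) show that $C^\tau-c$ is invertible for every constituent
$\tau$ of every $\tau_b$. All the $r_b$ vanish, so $C_\rho=1$ and
$r_\rho=0$.

The general case follows by doubling, as in \cite{Sh21}. Admissibility
gives $\rho^\theta(g)=\rho(g^{-1})^*$. Reversing geodesics shows that
$[\gamma]$ and $[\gamma^{-1}]$ have the same $\ell$, $m$, and $\chi$.
Therefore, for $\rho'=\rho\oplus\rho^\theta$,
\begin{align}
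R_{\rho'}(\sigma)=R_\rho(\sigma)\,\overline{R_\rho(\overline\sigma)}.
\end{align}
By Section \ref{s13}, the flat bundle of $\rho'$ has torsion $T(F)^2$, and
it is acyclic if $F$ is. Thus $C_{\rho'}=|C_\rho|^2$ and
$r_{\rho'}=2r_\rho$. Since $\rho'\simeq(\rho')^\theta$, the case already
treated gives $|C_\rho|=1$ and $r_\rho=0$ when $H^\bullet(Z,F)=0$. \qed

\subsection{An extension to orbifolds}\label{s53}
\begin{re}
The same argument gives the orbifold version of Theorem \ref{Thm1} found
in \cite[Section 7]{Sh21}. When $\Gamma$ has torsion, Hodge theory,
determinants, and the trace formula are provided by \cite{SY22} and
\cite[Section 7]{Sh23}. The sum in \eqref{eqRuelle} then runs over the
classes with $\ell_{[\gamma]}>0$. Let $n_{[\gamma]}$ be the order of the
kernel of the action of $\Gamma_\gamma$ on $X(\gamma)$. One divides
$\vol(B_{[\gamma]})$ by $n_{[\gamma]}$ and multiplies $m_{[\gamma]}$ by
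it, which preserves \eqref{eqGB} and \eqref{eqcount}. The finitely many
classes with $\ell_{[\gamma]}=0$ are conjugate into $T$. By Proposition
\ref{proporb}, they change only the coefficients $q_{b,j}$ in
\eqref{eqheat}. The proof of Theorem \ref{Thm2} takes place on the
manifold $\Gamma\backslash G$ and is unaffected.
\end{re}

\end{document}
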